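\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\g}{\mathfrak g}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Linearization of Motions on Quantum Spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the motions of an arbitrary multiparameter quantum space, that is, the flows that depend rationally on the noncommuting initial values. In every dimension and for all parameters, a motion has eigenvectors that obey the original commutation relations and generate the skew field of rational functions over its centre. All motions are conjugate to diagonal ones if and only if no primitive monomial is central, and in that case we find the conjugacy classes. On the quantum plane with noncommuting mass, every motion is conjugate to the motion of a quadratic Hamiltonian composed with scalings, and every Lie algebra of motions embeds in $sl(2)\oplus k^2$.
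\end{abstract}

\section*{Introduction}

Mechanics with $q$-commuting coordinates was developed in [2,3]. Shafei Deh Abad [1] asked which Hamiltonians move such a space by automorphisms, for a position, a momentum and a mass satisfying
\begin{equation}\label{xpm}
px=qxp,\qquad mx=qxm,\qquad mp=qpm .
\end{equation}
It is found there that the Hamiltonians form a Witt algebra and that the quadratic ones give $sl(2)$. The conclusion drawn is that only quadratic Hamiltonians produce motions on quantum spaces. However, the calculation concerns a single three-dimensional space. It also rests on [1, Proposition 1.1], which admits only derivations that multiply each coordinate by a central element, and so omits even the inner derivations. Other motions do exist. For every rational function $h\ne0$,
\begin{equation}\label{ex}
x_t=e^tx,\qquad p_t=h(e^tx)h(x)^{-1}p,\qquad m_t=h(e^tx)h(x)^{-1}m
\end{equation}
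is a one-parameter group of automorphisms of the skew field generated by $x,p,m$, and its degree can be arbitrarily large. The question is therefore whether every motion becomes linear in suitable coordinates.

Much is known about particular rings of regular functions. Derivations and automorphisms of quantum affine spaces and tori were computed in [4,5], and those of quantum nilpotent algebras were studied in [6,7]. These results concern maps that preserve the given ring. For the skew field of the quantum plane, Artamonov and Cohn [8] describe automorphisms by means of conjugation by infinite series, and Fryer [9] shows that these series need not lie in the skew field. For parameters in general position, Artamonov studied automorphisms in three or more variables, determined the valuations, and proved commutativity results for finite-dimensional Lie algebras of derivations [10--12]. We know of no earlier classification of the one-parameter groups on these skew fields, even in dimension two.

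Here we treat all derivations, all dimensions and all parameters, including roots of unity. We show that every motion is diagonal over the centre (Theorem 2.2). We decide exactly when all motions are conjugate to diagonal ones, and then classify them (Theorem 2.3). When the parameters generate a torsion-free group, every motion splits into a diagonal motion and a classical motion of the centre. It can be linearized if the centre has transcendence degree at most three, and this fails for larger centres (Theorem 2.4). For the space (\ref{xpm}) we obtain the conclusion of [1], up to conjugation and scalings, for all motions (Theorem 3.2). The results also apply to quantum matrices and to other quantum algebras whose skew fields have this form [13].

The commutative ingredients are classical. Lemma 1.1 is a form of Painlev\'e's theorem on equations whose solutions are rational in the initial values [14], and the normal form used for the centre goes back to Rosenlicht [15]. Rational actions of the additive and multiplicative groups are described through exponentials of derivations in [16,17]. Lemma 1.2 is in the spirit of [11]. We include proofs of these facts. The new steps are to show that a noncommutative motion depends on time only through $t$ and exponentials, and then to take its leading coefficient in these functions.

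We now fix the notation. The field $k$ is algebraically closed of characteristic zero, and all maps are $k$-linear. An indeterminate $q$, as in [1], is covered by taking for $k$ an algebraic closure of $\mathbb C((q))$. Let $q_{ij}\in k^*$ satisfy $q_{ii}=q_{ij}q_{ji}=1$. Let $A$ be the noetherian domain generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with $x_ix_j=q_{ij}x_jx_i$, and let $D$ be its skew field of fractions. For $\alpha\in\Lambda=\mathbb Z^n$ put $x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, so that $x^\alpha x^{\alpha'}=\chi(\alpha,\alpha')x^{\alpha'}x^\alpha$ for a bicharacter $\chi$. Put
\[
R=\{\alpha:\chi(\alpha,\cdot)=1\},\qquad r=\operatorname{rank}R,\qquad \Gamma=\Lambda/R .
\]
For $\gamma\in\Gamma$, the symbol $x^\gamma$ refers to a chosen representative of $\gamma$. For a field $F\supset k$, let $D_F$ be the skew field of fractions of $A_F=A\otimes F$. Let $Z_F=F(u_1,\dots,u_r)$, where the $u_j$ are the monomials of a basis of $R$, and let $B_F=Z_FA_F=\bigoplus_\gamma Z_Fx^\gamma$. The subscript $k$ is omitted. Valuations take values in ordered abelian groups and are trivial on $k$.

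Let $K=k((t))$, so that $D_K\subset D((t))$. A derivation $\delta$ of $D$ gives the equations of motion $df_t/dt=(\delta f)_t$, $f_0=f$, with formal solution $f_t=e^{t\delta}f$. We call $\delta$ \emph{integrable}, and $e^{t\delta}$ a \emph{motion}, if
\[
e^{t\delta}x_i\in D_K\qquad(i=1,\dots,n).
\]
Thus the solution is rational in the initial values, with arbitrary formal series in $t$ as coefficients. Flows that are transcendental in the initial values are not considered. The \emph{diagonal} derivations $\delta_\lambda x^\alpha=\lambda(\alpha)x^\alpha$, $\lambda\in\Hom(\Lambda,k)$, are integrable. Conjugacy always means conjugacy under $\Aut D$.

\section{Integrable derivations of $D$}

Let $\delta$ be integrable and put $\Phi=e^{t\delta}$. This $K$-linear automorphism of $D((t))$ maps $D_K$ into itself. So does its inverse, which is obtained by $t\mapsto-t$. Hence $\Phi$ is a $K$-automorphism of $D_K$.

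Put $L=K((\tau))$. Substituting $t$, $\tau$ or $t+\tau$ for $t$ gives three embeddings of $K$ in $L$. We indicate the corresponding extensions of scalars by subscripts. A $K$-automorphism $\Psi$ of $D_K$ is a \emph{flow} if $\Psi_{t+\tau}=\Psi_t\Psi_\tau$ on $D_L$. The identity $e^{(t+\tau)\delta}=e^{t\delta}e^{\tau\delta}$ in $D((t))((\tau))$ shows that $\Phi$ is a flow. The definition includes the commutative case, and it does not require $\Psi$ to have a value at $t=0$.

Let $\E\subset k[[t]]$ be the ring with basis $t^je^{\mu t}$ ($j\ge0$, $\mu\in k$), and let $K_0\subset K$ be its field of fractions.

\st{Lemma 1.1.} \emph{A flow $\Psi$ on a commutative field $K(\xi)=K(\xi_1,\dots,\xi_N)$ maps $k(\xi)$ into $K_0(\xi)$.}

\st{Proof.} Let $0\ne f\in k(\xi)$ and write $\Psi(f)=g/h$ with $g,h\in K[\xi]$ coprime. The flow identity gives
\[
\Psi_t(g_\tau)/\Psi_t(h_\tau)=g_{t+\tau}/h_{t+\tau}.
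\]
The ring $U=K(\xi)\otimes_KL$ is a localization of $L[\xi]$, so it is factorial, and $\Psi_t$ acts on it. Both fractions above are reduced in $U$. Their numerators and denominators therefore differ by a common unit. Since $K$ is algebraically closed in $L$, irreducible polynomials over $K$ stay irreducible over $L$, and so $U^*=L^*K(\xi)^*$. Thus
\begin{equation}\label{unit}
\Psi_t(g_\tau)=c\rho\, g_{t+\tau},\qquad \Psi_t(h_\tau)=c\rho\, h_{t+\tau},\qquad c\in L^*,\ \rho\in K(\xi)^*.
\end{equation}

Write $g=\sum\kappa_jg^{(j)}$ and $h=\sum\kappa_jh^{(j)}$, where $g^{(j)},h^{(j)}\in k[\xi]$ and the $\kappa_j\in K$ are linearly independent over $k$. Let $W$ be the $k$-span of all $g^{(j)}$ and $h^{(j)}$. We have $\Psi_t(g_\tau)=\sum\kappa_j(\tau)\Psi(g^{(j)})$, and similarly for $h$. The $\kappa_j(\tau)$ are linearly independent over $K$, so (\ref{unit}) gives $\Psi(W)\subset\rho\,(W\otimes K)$. Hence
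\[
\Psi(w)=\rho\,Mw\quad(w\in W\otimes K)\qquad\text{for some }M\in GL(W\otimes K).
\]

By the flow identity, $M_{t+\tau}^{-1}M_tM_\tau$ is multiplication by an element of $L(\xi)$. This element preserves a finite-dimensional $L$-space, so it is algebraic over $L$ and lies in $L$. Therefore $Q=\operatorname{Ad}M$ satisfies
\[
Q(\tau)=Q(t)^{-1}Q(t+\tau)=I+\tau Q(t)^{-1}Q'(t)+\cdots .
\]
It follows that $Q$ is a power series with $Q(0)=I$ and that $Q^{-1}Q'$ is constant. So $Q$ is the exponential of a constant matrix times $t$, and its entries lie in $\E$. These entries are the products of an entry of $M$ with an entry of $M^{-1}$. Thus $M$ is proportional to a matrix over $\E$, and $\Psi(w/w')\in K_0(\xi)$ for all nonzero $w,w'\in W$.

Finally, $f=M^{-1}g/M^{-1}h$, because both sides have the same image under $\Psi$. Expanding $f\cdot M^{-1}h=M^{-1}g$ in a $k$-basis of $K$ shows that $f$ is such a quotient $w/w'$.\qed

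\st{Lemma 1.2.} \emph{Let $y_1,\dots,y_n\in D_F^*$ satisfy $y_iy_j=q_{ij}y_jy_i$. The sum $\sum_{\gamma\in\Gamma}Z_Fy^\gamma$ is direct, and every valuation $v$ of $D_F$ satisfies}
\[
v\Big(\sum z_\gamma y^\gamma\Big)=\min_\gamma v(z_\gamma y^\gamma)\qquad(z_\gamma\in Z_F).
\]

\st{Proof.} Conjugation by $y^\alpha$ acts on $Z_Fy^\gamma$ as the scalar $\chi(\alpha,\gamma)$. Distinct $\gamma$ give distinct characters of $\Lambda$. By linear independence of characters, each term of $a=\sum z_\gamma y^\gamma$ is a $k$-linear combination of conjugates of $a$. All these conjugates have value $v(a)$, so each term has value at least $v(a)$.\qed

For $\nu\in\Hom(\Gamma,\mathbb R)$, the formula
\[
v_\nu\Big(\sum z_\gamma x^\gamma\Big)=\min\{\nu(\gamma):z_\gamma\ne0\}
\]
defines a valuation on $B_F$, and hence on $D_F$. By Lemma 1.2, every real valuation of $D_F$ that is trivial on $Z_F$ equals $v_\nu$ for a unique $\nu$.

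Suppose that $\ker\nu$ is the finite torsion subgroup of $\Gamma$. Let $\widehat D_F$ be the ring of series $\sum z_\gamma x^\gamma$ having, for each real $c$, only finitely many terms with $\nu(\gamma)\le c$. Its part of degree zero is a finite-dimensional domain over $Z_F$, hence a skew field. The geometric series then shows that $\widehat D_F$ is a skew field. It is the completion of $D_F$ for $v_\nu$. A series commuting with all $x_i$ has only the term $\gamma=0$, so $Z_F$ is the centre of $D_F$. In particular $\Phi$ preserves $Z_K$, and $\delta|_Z$ is an integrable derivation of $Z$.

\st{Lemma 1.3.} \emph{We have $v_\nu\circ\Phi=v_\nu$ on $D_K$ for every $\nu$.}

\st{Proof.} An $F$-automorphism $\psi$ of $D_F$ preserves the centre, so $v_\nu\circ\psi=v_{P_\psi\nu}$ for a map $P_\psi$ of $\Hom(\Gamma,\mathbb R)$ to itself. Since $P_{\psi\psi'}=P_{\psi'}P_\psi$, this map is bijective. It is unchanged by extension of scalars, because $v_\nu$ restricts to $v_\nu$ along any $k$-embedding of coefficient fields. Hence $\Phi_{t+\tau}=\Phi_t\Phi_\tau$ gives $P_\Phi=P_\Phi^2$, and $P_\Phi$ is the identity.\qed

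\st{Proposition 1.4.} \emph{We have $\Phi(D)\subset D_{K_0}$.}

\st{Proof.} Fix $\nu$ with finite kernel. By Lemma 1.3, $\Phi$ extends to an isometric automorphism of $\widehat D_K$. Let $\mathcal S\subset\Gamma$ be the monoid generated by the supports of the series $x_i^{\mp1}\Phi(x_i^{\pm1})$. These series have value zero. The generators of $\mathcal S$ therefore have $\nu\ge0$, only finitely many lie below any bound, and those with $\nu=0$ lie in a finite group. So only finitely many elements of $\mathcal S$ lie below any bound. For every $\gamma$, the series $\Phi(x^\gamma)$ is supported in $\gamma+\mathcal S$.

Fix $i$ and a real number $c$. Let $\gamma_1$ be the class of $x_i$, with representative $x^{\gamma_1}=x_i$, and take $c\ge\nu(\gamma_1)$. Consider the series supported in $\gamma_1+\mathcal S$, modulo those of value greater than $c$. They form a $Z_K$-space with a finite basis $x^{\gamma_1},\dots,x^{\gamma_N}$. The isometry $\Phi$ acts on it semilinearly and injectively, so
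\[
\Phi(x^{\gamma_j})\equiv\sum_lc_{jl}\,x^{\gamma_l},\qquad (c_{jl})\in GL_N(Z_K).
\]
Let $\Psi$ be the induced automorphism of the fraction field of the symmetric algebra of this space. Explicitly, $\Psi$ acts on the commutative field $K(u_1,\dots,u_r,\xi_1,\dots,\xi_N)$ by
\[
\Psi|_{Z_K}=\Phi|_{Z_K},\qquad \Psi(\xi_j)=\sum_lc_{jl}\,\xi_l .
\]
This construction commutes with composition and with extension of scalars, so $\Psi$ is a flow. Lemma 1.1 gives $c_{jl}\in Z_{K_0}$. Since $c$ is arbitrary, $\Phi(x_i)\in\widehat D_{K_0}$.

By integrability, $a\Phi(x_i)=b$ for some nonzero $a,b\in A_K$. Write $a=\sum\kappa_ja_j$ and $b=\sum\kappa_jb_j$, where $a_j,b_j\in A_{K_0}$ and the $\kappa_j\in K$ are linearly independent over $K_0$. The $\kappa_j$ remain independent over $Z_{K_0}=K_0(u)$. Comparing coefficients of the series gives $a_j\Phi(x_i)=b_j$ for all $j$. Some $a_j$ is nonzero, so $\Phi(x_i)\in D_{K_0}$.\qed

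Choose a total order on the torsion-free group $(k,+)$, and order $k\times\mathbb Z$ lexicographically. Give $t^je^{\mu t}$ the degree $(\mu,j)$. Every nonzero element of $D\otimes\E$ then has a degree and a leading coefficient in $D^*$. An element of $D$ is \emph{locally finite} if it lies in a finite-dimensional $\delta$-stable $k$-space.

\st{Proposition 1.5.} \emph{Every $f\in D$ has the form $a_0^{-1}b_0$ with $a_0$ and $b_0$ locally finite.}

\st{Proof.} By Proposition 1.4, there is a space $V\subset\E$, spanned by finitely many of the $t^je^{\mu t}$ and stable under $d/dt$, such that
\[
I=\{a\in D\otimes V:\ a\Phi(f)\in D\otimes V\}\ne0 .
\]
This is a left $D$-space. It is stable under the derivation $\nabla=d/dt-\delta$, because $\nabla\Phi(f)=0$. Choose $0\ne a\in I$ of least degree $(\mu,j)$, with leading coefficient $1$. The element $\nabla a-\mu a$ of $I$ has no term of degree $\ge(\mu,j)$, so it is zero. Then $b=a\Phi(f)$ also satisfies $\nabla b=\mu b$. Solving these equations in $D[[t]]$ gives
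\[
e^{t\delta}a(0)=e^{-\mu t}a,\qquad e^{t\delta}b(0)=e^{-\mu t}b .
\]
The right sides lie in $D\otimes\E$, so their Taylor coefficients span finite-dimensional spaces. Hence $a(0)\ne0$ and $b(0)$ are locally finite, and $a(0)f=b(0)$.\qed

\section{Motions on quantum spaces}

On $D\otimes\E$ the degree is additive and the leading coefficient is multiplicative. Both therefore extend to the nonzero elements of the skew field of fractions $D_{K_0}$. For $f\in D^*$ we write
\[
d(f)\in k\times\mathbb Z,\qquad f^\sharp\in D^*
\]
for the degree and the leading coefficient of $\Phi(f)$. Then $d(fg)=d(f)+d(g)$ and $(fg)^\sharp=f^\sharp g^\sharp$. By Lemma 1.1, $z^\sharp\in Z$ for $z\in Z^*$. Sums obey the usual rule: if $f=\sum f_i$, and the $f_i^\sharp$ belonging to the terms of maximal degree have a nonzero sum, then that sum is $f^\sharp$ and that degree is $d(f)$.

If $\delta f=\mu f$, then $f^\sharp=f$ and $d(f)=(\mu,0)$. An element $s$ with $\delta s=1$ is called a \emph{slice}. It has $s^\sharp=1$ and $d(s)=(0,1)$.

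\st{Lemma 2.1.} \emph{(i) If $d(f)=(\mu,j)$, then $\delta f^\sharp=\mu f^\sharp$.}

\emph{(ii) If there is no slice, every locally finite element is a sum of eigenvectors. If $s$ is a slice, every locally finite element is a sum of terms $s^jg$ with $g$ an eigenvector.}

\st{Proof.} A locally finite $f$ is a sum of generalized eigenvectors $f_\mu$, and
\[
\Phi(f)=\sum_{\mu,j}t^je^{\mu t}(\delta-\mu)^jf_\mu/j! .
\]
The leading coefficient is an eigenvector with the required eigenvalue. Proposition 1.5 and multiplicativity give (i) for all $f$.

If $(\delta-\mu)f=g\ne0$ and $(\delta-\mu)g=0$, then $g^{-1}f$ is a slice. This proves the first part of (ii). If $s$ is a slice and $(\delta-\mu)^{j+1}f=0$, then $(\delta-\mu)^j$ kills $f-s^j(\delta-\mu)^jf/j!$. Induction on $j$ proves the second part.\qed

\st{Theorem 2.2.} \emph{Let $\delta$ be an integrable derivation of $D$. There are $y_1,\dots,y_n\in D^*$ and $\lambda_1,\dots,\lambda_n\in k$ such that
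\[
y_iy_j=q_{ij}y_jy_i,\qquad \delta y_i=\lambda_iy_i,\qquad y^\alpha\in Z\ \ (\alpha\in R),
\]
and $D$ is generated as a skew field by $Z$ and the $y_i$. If $\delta$ has a slice, it has a central slice.}

\st{Proof.} Put $y_i=x_i^\sharp$. The displayed properties follow from multiplicativity and Lemma 2.1(i). Let $D'$ be the skew field generated by $Z$ and the $y_i$. The $y^\gamma$ are independent over $Z$ by Lemma 1.2. So for $0\ne a=\sum z_\gamma x^\gamma\in B$ the rule for sums gives
\begin{equation}\label{lead}
a^\sharp={\sum}'z_\gamma^\sharp\, y^\gamma ,
\end{equation}
where the sum runs over those $\gamma$ for which $d(z_\gamma x^\gamma)$ is maximal, and this maximum is $d(a)$. Thus $f^\sharp\in D'$ for every $f\in D^*$. In particular $D'$ contains all eigenvectors of $\delta$. If there is no slice, Lemma 2.1(ii) and Proposition 1.5 give $D'=D$.

Now let $s=a^{-1}b$ be a slice, with $a,b\in B$. Since $s^\sharp=1$, we have $a^\sharp=b^\sharp$. By (\ref{lead}), some $\gamma$ gives a term of maximal degree in both $a$ and $b$. The ratio of its two coefficients is an element $z\in Z$ with $d(z)=d(s)=(0,1)$. Apply Proposition 1.5 and Lemma 2.1(ii) to the integrable derivation $\delta|_Z$. If $Z$ contained no slice, $z$ would be a quotient of sums of eigenvectors, and the second component of $d(z)$ would be zero. So there is a central slice. It lies in $D'$, and Lemma 2.1(ii) and Proposition 1.5 again give $D'=D$.\qed

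Let $\Aut(\Lambda,\chi)$ be the group of automorphisms of $\Lambda$ that preserve $\chi$. A vector of $\Lambda$ is \emph{primitive} if it belongs to a basis.

\st{Theorem 2.3.} \emph{Every integrable derivation of $D$ is conjugate to a diagonal one if and only if $R$ contains no primitive vector. In that case:}

\emph{(i) $\delta_\lambda$ and $\delta_{\lambda'}$ are conjugate if and only if $\lambda'\in\lambda\circ\Aut(\Lambda,\chi)$;}

\emph{(ii) every Lie algebra $\g$ consisting of integrable derivations is conjugate, by a single automorphism, to an algebra of diagonal derivations.}

\st{Proof.} If $R$ contains a primitive vector, a change of basis makes $x_n$ central. Then $\partial/\partial x_n$ is integrable and has a slice. A diagonal derivation has none, since for it the second component of $d$ vanishes identically.

Suppose from now on that $R$ contains no primitive vector. By the elementary divisor theorem, $R\subset\ell\Lambda$ for some prime $\ell$. Order the group $\Lambda$ totally, and let $o:D^*\to\Lambda$ be the valuation given on $A$ by the least exponent.

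Let $y_1,\dots,y_n$ be nonzero elements that satisfy the commutation relations, have $y^\alpha\in Z$ for $\alpha\in R$, and generate $D$ over $Z$. Put $\beta(\alpha)=o(y^\alpha)$. Taking least terms in the relations shows that the homomorphism $\beta$ preserves $\chi$. The ring $\bigoplus Zy^\gamma$ is an image of $Z\otimes A$, so it is a noetherian domain, and its skew field of fractions is $D$. Lemma 1.2 gives
\[
\Lambda=o(D^*)=R+\beta\Lambda .
\]
Hence $\beta$ is surjective modulo $\ell$, and $\det\beta\ne0$. The $y^\alpha$ therefore have distinct values and are linearly independent over $k$.

Apply this to the $y_i=x_i^\sharp$ of Theorem 2.2. For $0\ne a=\sum c_\alpha x^\alpha\in A$ we get $a^\sharp=\sum'c_\alpha y^\alpha$, summed over the terms of maximal degree. Two things follow. First, the skew field generated over $k$ by the $y_i$ contains every $f^\sharp$, and hence every eigenvector. Second, $a^\sharp=b^\sharp$ implies $d(a)=d(b)$ for $a,b\in A$, so there is no slice. By Lemma 2.1(ii) and Proposition 1.5, the $y_i$ generate $D$ over $k$. Thus $x_i\mapsto y_i$ defines an automorphism $\theta$ of $D$, and $\theta^{-1}\delta\theta$ is diagonal.

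(i) Let $\theta$ be any automorphism, $y_i=\theta(x_i)$ and $\delta=\theta\delta_\lambda\theta^{-1}$. The map $\beta$ is injective, so $\Lambda=o(\theta D^*)=\beta\Lambda$ and $\beta\in\Aut(\Lambda,\chi)$. With $\sigma_\delta=\lambda\circ\beta^{-1}$ we have
\begin{equation}\label{sym}
o\big(\delta f-\sigma_\delta(o(f))\,f\big)>o(f)\qquad(f\in D^*).
\end{equation}
This is clear for Laurent polynomials in the $y_i$, and it passes to quotients by the Leibniz rule. Condition (\ref{sym}) determines $\sigma_\delta$ from $\delta$ alone, and $\sigma_{\delta_{\lambda'}}=\lambda'$. So $\delta=\delta_{\lambda'}$ forces $\lambda'=\lambda\circ\beta^{-1}$. Conversely, each element of $\Aut(\Lambda,\chi)$ is induced by a monomial automorphism of $A$.

(ii) By (\ref{sym}), the map $\delta\mapsto\sigma_\delta$ is linear on $\g$ and kills commutators. An integrable $\delta$ with $\sigma_\delta=0$ is conjugate to $\delta_0=0$. Hence $\g$ is abelian, of dimension at most $n$.

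Choose a basis of $\g$, and let $k_0$ be the finitely generated field containing the values of its forms $\sigma$. Let $\delta$ be a combination of the basis with coefficients linearly independent over $k_0$. Then $\ker\sigma_\delta\subset\ker\sigma_{\delta'}$ for all $\delta'\in\g$. Write $\delta=\theta\delta_\lambda\theta^{-1}$. For $\delta'\in\g$, let $\delta''$ be the derivation that is diagonal in the $y_i=\theta(x_i)$ and has $\sigma_{\delta''}=\sigma_{\delta'}$.

An eigenvector $f$ of $\delta$ is a quotient of two $\delta$-eigenvectors in $\theta(A)$, as one sees by taking eigencomponents in an equation $af=b$. By the inclusion of kernels, $\delta''$ therefore acts as a scalar on each eigenspace of $\delta$. Since $\delta'$ preserves these eigenspaces, $[\delta',\delta'']$ kills the $y_i$ and so vanishes. Then $e^{t(\delta'-\delta'')}=e^{t\delta'}e^{-t\delta''}$ preserves $D_K$, and $\delta'-\delta''$ is integrable. Its form $\sigma$ is zero, so $\delta'=\delta''$.\qed

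The hypothesis holds whenever $Z=k$. It also holds for the quantum plane with any $q\ne1$. If $q^2\ne1$, the conjugacy classes of motions of the plane are thus the points of $k^2/SL(2,\mathbb Z)$.

\st{Corollary.} \emph{Suppose that $R$ contains no primitive vector. Let $O$ be any subalgebra with skew field of fractions $D$, and let a connected linear algebraic group $G$ act faithfully and rationally on $O$. Then $G$ is a torus, and it is conjugate in $\Aut D$ to a group of scalings $x_i\mapsto c_ix_i$.}

\st{Proof.} The Lie algebra of $G$ acts faithfully by locally finite derivations of $O$, and these are integrable. By Theorem 2.3 it is abelian and is diagonal in some coordinates $y_i$. A nonzero locally nilpotent derivation of $O$ would have a slice in $D$. So $G$ is commutative and has no nontrivial unipotent element; it is a torus. Taking weight components in an equation $ay_i=b$ with $a,b\in O$ shows that $y_i$ is a quotient of weight vectors of $G$.\qed

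Now suppose that $\Gamma$ is torsion-free. This is automatic if the $q_{ij}$ generate a torsion-free group. After a change of basis, the coordinates are $x_1,\dots,x_{n-r},u_1,\dots,u_r$. We extend derivations and automorphisms of $Z$ to $D$ by letting them act trivially on $x_1,\dots,x_{n-r}$.

\st{Theorem 2.4.} \emph{Let $\Gamma$ be torsion-free and $\delta$ integrable. A $Z$-linear automorphism of $D$ conjugates $\delta$ to
\[
\delta|_Z+\delta_\lambda,\qquad \lambda(R)=0 .
\]
If $r\le3$, then $\delta$ is conjugate either to a diagonal derivation, or to $\delta_\lambda+\partial/\partial u_r$ with $\delta_\lambda u_r=0$. For $k=\mathbb C$ and $r=6$ the last assertion is false.}

\st{Proof.} In Theorem 2.2 the last $r$ of the $y_i$ are central, and the monomials in the others are independent over $Z$. So $x_i\mapsto y_i$ ($i\le n-r$) defines the required $Z$-linear automorphism.

By Proposition 1.5 and Lemma 2.1(ii), the field $Z$ is generated by finitely many eigenvectors, together with a slice $s$ if there is one. The eigenvalues of these generators generate the group of all eigenvalues on $Z$, since the first component of $d$ takes its values in the group they generate. Choose a basis $\mu_1,\dots,\mu_l$ of this group, with eigenvectors $w_1,\dots,w_l$, and put $Z_0=Z\cap\ker\delta$. Each eigenvector in $Z$ is an element of $Z_0$ times a monomial in the $w_j$. Hence
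\begin{equation}\label{ros}
Z=Z_0(w_1,\dots,w_l)\qquad\text{or}\qquad Z=Z_0(w_1,\dots,w_l,s).
\end{equation}
The adjoined elements are algebraically independent over $Z_0$, because their monomials have distinct degrees $d$ while $d$ vanishes on $Z_0^*$. If $r\le3$ and $\delta|_Z\ne0$, then $Z_0$ is unirational of transcendence degree at most two. It is rational by the theorems of L\"uroth and Castelnuovo. So (\ref{ros}) provides new coordinates on $Z$ in which $\delta$ has the stated form.

By [18] there is a nonrational complex threefold $X$ such that $X\times\mathbb P^3$ is rational. For $r=6$, identify $Z$ with $\mathbb C(X)(w_1,w_2,w_3)$. Take $\delta=\sum\mu_jw_j\,\partial/\partial w_j$ with the $\mu_j$ independent over $\mathbb Q$. This derivation is integrable, and its kernel on $Z$ is $\mathbb C(X)$. For each of the two normal forms, the kernel on $Z$ is generated by monomials and is therefore rational. So $\delta$ is conjugate to neither.\qed

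The last construction is the one by which Popov [19] obtains nonlinearizable tori in Cremona groups. By the first assertion of the theorem, when $\Gamma$ is torsion-free a motion can be linearized as soon as its classical part can. When $\Gamma$ has torsion and $R$ also contains a primitive vector, we claim only Theorem 2.2.

\section{Hamiltonian systems with a noncommuting mass}

Let $D$ be the skew field of (\ref{xpm}), with $q$ not a root of unity. Here $\Gamma\cong\mathbb Z^2$ and $Z=k(u)$, where $u=xp^{-1}m$. Let $E_x,E_p,E_m$ be the diagonal derivations that count the powers of $x,p,m$. The partial derivatives of [1] are $\partial_x=x^{-1}E_x$ and $\partial_p=p^{-1}E_p$. So the bracket of [1] extends to $D$:
\[
X_z(g)=\{z,g\}_q=q^{-1/2}\,\partial_xz\,\partial_pg-q^{1/2}\,\partial_pz\,\partial_xg .
\]
As there, $z$ is a \emph{Hamiltonian} if $X_z$ is a derivation. It is \emph{quadratic} if it is a linear combination of $p^2m^{-1}$, $xp$ and $x^2m$. The two scalings
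\[
S_1=E_x+E_p,\qquad S_2=E_p+E_m
\]
kill $u$. In the coordinates $x,m,u$ they count the powers of $x$ and of $m$ respectively.

\st{Lemma 3.1.} \emph{The Hamiltonians in $D$ are the elements $z=f(u)xp+c(m)$ with $f,c$ rational. For these,
\begin{equation}\label{Xz}
X_z=q^{-1/2}\big((uf'-f)E_x+(uf'+f)E_p\big),\qquad X_z(u)=-2q^{-1/2}uf .
\end{equation}
Restriction to $Z$ identifies the Lie algebra of all $X_z$ with $k(u)\,d/du$.}

\st{Proof.} We have $X_z=aE_x+bE_p$, where
\[
a=-q^{1/2}p^{-1}E_p(z)x^{-1},\qquad b=q^{-1/2}x^{-1}E_x(z)p^{-1}.
\]
The error in the Leibniz rule for a product $gh$ is $[a,g]E_xh+[b,g]E_ph$. Taking $h=x$ and $h=p$ shows that $z$ is a Hamiltonian exactly when $a,b\in Z$, that is, when $E_xz,E_pz\in Zxp$.

Suppose that this holds. On $Zxp$ the derivation $S_1$ acts as $2$, so $z'=z-\frac12S_1z$ is killed by $S_1$. Then $E_xz'$ and $E_pz'$ lie in $Zxp$ and are killed by $S_1$, so they vanish. Taking homogeneous components in $x$ and $p$ of a fraction representing $z'$ gives $z'\in k(m)$. Thus $z$ has the stated form. The converse and (\ref{Xz}) follow by substitution.

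If $X_z(u)=g(u)$, then (\ref{Xz}) reads $X_z(x)=(g/u-g'/2)x$ and $X_z(m)=0$. The map $g\,d/du\mapsto g/u-g'/2$ is a $1$-cocycle, so these derivations are closed under commutators.\qed

The Witt algebra of [1] is the part where $f$ is a Laurent polynomial. The quadratic Hamiltonians correspond to $f$ in the span of $u^{-1},1,u$, and they restrict to the algebra $sl(2)$ of polynomial vector fields of degree at most two.

\st{Theorem 3.2.} \emph{(i) A Hamiltonian defines a motion if and only if it is quadratic up to a function of $m$.}

\emph{(ii) Every integrable derivation $\delta$ of $D$ is conjugate to
\[
X_z+aS_1+bS_2,\qquad a,b\in k,
\]
where $z$ is a multiple of $xp$ or $z=x^2m$. If $\delta m=0$, one can take $b=0$ and a conjugation that fixes $m$.}

\emph{(iii) Every Lie algebra $\g$ consisting of integrable derivations embeds in $sl(2)\oplus k^2$. The quadratic $X_z$ together with $S_1,S_2$ attain this bound.}

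\st{Proof.} By (\ref{ros}), a nonzero integrable derivation of $k(u)$ has the form $\mu w\,d/dw$ or $d/ds$, where $w$ or $s$ generates $k(u)$. This generator is a M\"obius function of $u$, so the derivation lies in $sl(2)$. With (\ref{Xz}), this proves necessity in (i). If $z$ is quadratic, $X_z+aS_1+bS_2$ preserves the span of $x$, $pm^{-1}$ and $m$. These elements generate $D$, so the derivation is integrable. This proves (i). The $S_i$ commute with every $X_z$, so it also proves the last sentence of (iii).

(ii) Apply Theorem 2.4 in the coordinates $x,m,u$. It conjugates $\delta$ to $\delta|_Z+\lambda_1S_1+\lambda_2S_2$. A M\"obius change of $u$ commutes with $S_1$ and $S_2$. It turns $\delta|_Z$ into $\mu u\,d/du$ or into any prescribed nonzero multiple of $u^2d/du$. By (\ref{Xz}), the first is $X_z-\frac\mu2S_1$ with $z=-\frac12q^{1/2}\mu\,xp$. The second can be taken to be $X_{x^2m}$. If $\delta m=0$, then $m^\sharp=m$, so both conjugations fix $m$, and $\lambda_2=0$.

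(iii) Restriction to $Z$ maps $\g$ into $sl(2)$. Let $\g_0$ be the kernel. Fix an injective $\nu:\Gamma\to\mathbb R$. The graded ring of $D$ for $v_\nu$ is $B$. For $\delta\in\g$, write $\delta=\theta\delta'\theta^{-1}$ with $\delta'=\delta|_Z+\delta_\lambda$ as in Theorem 2.4. Then $v_\nu\circ\theta=v_{\nu'}$, and $\nu'$ is injective because its image $\nu(\Gamma)$ has rank two.

The derivation $\delta'$ preserves each $Zx^\gamma$, so it does not lower $v_{\nu'}$. Hence $\delta$ does not lower $v_\nu$, and it induces a degree-preserving derivation $\bar\delta$ of $B$. The isomorphism of graded rings induced by $\theta$ carries $\delta'|_B$ to $\bar\delta$. So the Lie homomorphism $\delta\mapsto\bar\delta$ is injective. For $\delta\in\g_0$, the derivation $\bar\delta$ acts on each $Zx^\gamma$ by a scalar in $k$ that is additive in $\gamma$. Thus $\g_0$ is central in $\g$ and has dimension at most two. Every subalgebra of $sl(2)$ has $H^2(\,\cdot\,,k)=0$, so $\g\cong(\g/\g_0)\oplus\g_0$.\qed

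We end with the two normal forms and the example of the introduction.

\medskip
1. For $z=c\,xp$ we have
\[
x_t=e^{-q^{-1/2}ct}x,\qquad p_t=e^{q^{-1/2}ct}p,\qquad m_t=m .
\]
This is the oscillator of [1] in diagonal coordinates.

2. For $z=x^2m$ we have
\[
x_t=x,\qquad p_t=p+2q^{-1/2}t\,xm,\qquad m_t=m .
\]
This is the free particle of [1] with the roles of position and momentum exchanged.

3. In (\ref{ex}) take $h=1+x$, and order $k$ so that $1>0$. The leading coefficients are
\[
x^\sharp=x,\qquad p^\sharp=x(1+x)^{-1}p,\qquad m^\sharp=x(1+x)^{-1}m .
\]
They satisfy (\ref{xpm}), and the motion multiplies each of them by $e^t$.

\end{document}
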